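\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

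\title{$T$-duality for arbitrary torus actions, twisted $K$-theory and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a $T$-dual for every torus action on a compact manifold. There is no condition on the isotropy groups, and the flux only has to satisfy the condition familiar from principal bundles. The dual is a locally compact Hausdorff space with flux. Its integral twisted $K$-theory is that of the original manifold, up to the usual shift. A circle that collapses on one side is cut open on the other, and the dual determines the manifold, the action and the flux. We also classify torus actions by an extension class, and show that the duality is compatible with blow-ups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is $T$-duality for torus actions with arbitrary isotropy. Two further subjects come with it: the classification of such actions, which supplies the dual flux, and their behaviour under blow-ups.

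\subsection{$T$-duality}
For principal torus bundles, $T$-duality exchanges the Chern class with the three-form flux. Its main topological consequence is an isomorphism of twisted $K$-theory \cite{BEM,BHM,BRS}. Its main geometric consequence is an isomorphism of Courant algebroids \cite{CG}.

Several theories go beyond free actions. Bunke and Schick \cite{BS} treat circle actions with finite isotropy, using orbispaces. Mathai and Wu \cite{MW} and Linshaw and Mathai \cite{LM} treat general circle actions, using equivariant cohomology. The last paper names tori of higher rank with fixed points as a direction for further work. One can also take the dual to be a crossed product algebra \cite{MR}, which has the right $K$-theory by the Thom isomorphism of Connes \cite{Co}. In the presence of fixed points the spectrum of this algebra is in general not Hausdorff, as Pande found for Kaluza--Klein monopoles \cite{Pa}.

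Cavalcanti and Witte \cite{CW} obtain closed smooth duals for standard actions, that is, actions locally modelled on coordinate rotations. Their duality transports generalized complex structures on the elliptic tangent bundle. The cohomology that it preserves is that of this Lie algebroid rather than that of the manifold, and the duality does not record which circles collapse. For instance, it makes $S^2\times S^2$ dual both to itself and to $\cc P^2\#\cc P^2$.

We construct a duality which
\begin{itemize}
\item applies to every torus action on a compact manifold,
\item produces a Hausdorff space with a flux,
\item preserves the integral twisted $K$-theory of the manifold itself,
\item loses no information.
\end{itemize}

Following \cite{SYZ}, the dual of an orbit should be its torus of flat line bundles. When the orbit is a quotient of the generic orbit by a subtorus, its dual is a \emph{subtorus} of the generic dual. The union of these tori is usually not locally compact. We replace each of them by a small open tube around it. The tubes fit together to form an open set, and this set carries a natural flux.

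Let $T$ be a torus of rank $k$ acting on a compact manifold $M$, with orbit space $B$. We call $H\in H^3(M;\zz)$ \emph{dualizable} if it lies in the second step of the Leray filtration of $M\to B$. For circle actions every class is dualizable. For free actions the condition is necessary and sufficient for the existence of a classical dual \cite{BRS}.

\begin{namedtheorem}[Theorem \ref{th:main}]
For every dualizable flux $H$ there are a principal bundle $\hat P\to B$ for the dual torus, an open subset $\hat M\subset\hat P\times\rr^{N}$ with $N$ even, and a gerbe $\hat H$ on $\hat M$, such that the Fourier--Mukai transform is an isomorphism
\[
K_c^{\bullet+k}(\hat M,\hat H)\overset{\simeq}{\longrightarrow}K^\bullet(M,H).
\]
If the isotropy groups are connected, then $N=0$.
\end{namedtheorem}

Thus an effective action with connected isotropy groups has a dual of the same dimension. Over the free orbits it is the classical dual. The construction can also be reversed.

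\begin{namedtheorem}[Theorem \ref{th:double}]
The pair $(M,H)$ is the moduli space of flat trivializations of $\hat H$ along the fibres of $\hat M\to B$. In particular, the dual determines $M$ up to equivariant homeomorphism, together with $H$.
\end{namedtheorem}

For connected isotropy groups we also identify all the duals that occur (Theorem \ref{th:converse}), so that $T$-duality becomes a bijection.

The shape of the dual was anticipated in special cases. For toric manifolds it is a form of the skeleton of Fang, Liu, Treumann and Zaslow \cite{FLTZ}, which describes the Landau--Ginzburg mirror of Hori and Vafa \cite{HV}. Treumann \cite{Tr} proposed to compare the $K$-theories of spaces built from dual diagrams of tori. For Kaluza--Klein monopoles we recover the five-brane localized on the dual circle, predicted in \cite{GHM,To}. Our intermediate space $S$ of Section \ref{sec:dual} can be viewed as an open part of the spectrum of the crossed product, which is described by \cite{Wi}, although we do not use this. What is new is the Hausdorff dual for arbitrary actions, together with its inverse.

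The duality is topological. The space $\hat M$ inherits the singularities of $B$, and we prove nothing about the transport of geometric structures at the singular orbits. It is also noncompact in general, which cannot be avoided (Remark \ref{rem:nocompact}).

\subsubsection{Torus actions and their Chern class}
To exchange the Chern class with the flux, one needs a Chern class for actions that are not free. Haefliger and Salem \cite{HS} classify the actions that are locally equivalent to a given one, and \cite{CW} describes their class by curvature. We need a class that contains the local models as well. Let $\LL$ be the sheaf on $B$ of characters that are trivial on the isotropy groups, and let $\UU$ be the sheaf of continuous circle-valued functions.

\begin{namedtheorem}[Theorem \ref{th:class}]
Compact $T$-spaces with orbit space $B$ and prescribed isotropy groups are classified by $\Ext^1_B(\LL,\UU)$.
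\end{namedtheorem}

This is a form of Gelfand duality, in the spirit of the description of affine torus actions by Altmann and Hausen \cite{AH}. The extension class becomes the dual flux.

\subsection{Blow-ups}
It is shown in \cite{CW} that elliptic $T$-duality commutes with blowing up fixed points. Here the corresponding statement holds for any equivariant map.

\begin{namedtheorem}[Theorem \ref{th:natural}]
For actions with connected isotropy groups, $T$-duality turns pull-back along an equivariant map into a proper pull-back followed by extension by zero.
\end{namedtheorem}

\subsection{Organisation of the paper}
Section \ref{sec:class} classifies torus actions and puts dualizable fluxes in a normal form. Section \ref{sec:dual} constructs the dual space and its flux. Section \ref{sec:duality} proves the isomorphism in $K$-theory and inverts the construction. Section \ref{sec:blow} deals with blow-ups, and Section \ref{sec:examples} contains examples.

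\section{Classification of torus actions and fluxes}\label{sec:class}
In this section we describe both the action and the flux through circle-valued eigenfunctions. We write $T=\ft/\Lambda$ and $\hat T=\ft^*/\Lambda^*$, and $t\mapsto t^m$ for the character given by $m\in\Lambda^*$. Cohomology means sheaf cohomology.

\subsection{Weight functions}
\begin{definition}
A \textbf{$T$-space} is a compact metrizable space $M$ with a continuous action of $T$ that has finitely many isotropy groups and a finite-dimensional orbit space $B$.
\end{definition}

A compact manifold with a smooth action is a $T$-space. We denote the quotient map by $\pi\colon M\to B$, the orbit over $b$ by $O_b$ and its isotropy group by $T_b$. The orbit $O_b$ is a torsor for the torus $T/T_b$, whose character lattice is
\[
\LL_b=\{m\in\Lambda^*: t^m=1\text{ for all }t\in T_b\}.
\]
The group $T_b$ is connected if and only if $\LL_b$ is a primitive sublattice of $\Lambda^*$.

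\begin{definition}
A \textbf{weight function} of weight $m$ over a subset $U\subset B$ is a continuous map $w\colon\pi^{-1}(U)\to U(1)$ with $w(tx)=t^mw(x)$. We let $\WW$ be the sheaf on $B$ of functions that are locally weight functions.
\end{definition}

\begin{lemma}\label{lem:weights}
Let $M$ be a $T$-space.
\begin{enumerate}
\item There is a weight function of weight $m$ near $b$ if and only if $m\in\LL_b$.
\item A map $h\colon Z\to M$ is continuous if and only if $\pi\circ h$ is continuous and $w\circ h$ is continuous, where defined, for every weight function $w$ over an open set.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition in (1) is clearly necessary. If $m\in\LL_b$, choose a weight function of weight $m$ on $O_b$ and extend it to a continuous function $f\colon M\to\cc$. The average $\int_Tt^{-m}f(tx)\,dt$ has weight $m$ and agrees with $f$ on $O_b$. It is therefore nonzero over a neighbourhood of $b$, where we divide it by its modulus.

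For (2), consider the functions $fw$, extended by zero, where $w$ is a weight function over an open set $U$ and $f\in C_c(U)$. By (1) they separate the points of $M$. As $M$ is compact, they generate its topology.
\end{proof}

Hence the sets $B_m=\{b:m\in\LL_b\}$ are open, and the groups $\LL_b$ are the stalks of a subsheaf $\LL$ of the constant sheaf $\Lambda^*$. Since $\LL_b$ is finitely generated,
\begin{equation}\label{eq:semi}
\LL_{b'}\supset\LL_b\qquad\text{for all $b'$ near $b$.}
\end{equation}
Taking weights gives an exact sequence of sheaves of abelian groups
\begin{equation}\label{eq:ext}
1\longrightarrow\UU\longrightarrow\WW\longrightarrow\LL\longrightarrow0 .
\end{equation}

\begin{theorem}\label{th:class}
Let $B$ be compact, metrizable and finite-dimensional, and let $\LL$ be a subsheaf of $\Lambda^*$ with finitely many different stalks. The class of \eqref{eq:ext} gives a bijection from the $T$-spaces with orbit space $B$ and sheaf $\LL$, up to equivariant homeomorphism over $B$, to $\Ext^1_B(\LL,\UU)$.
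\end{theorem}
\begin{proof}
Given an extension $\WW$, let $X(\WW)$ be the set of pairs $(b,\phi)$ in which $\phi\colon\WW_b\to U(1)$ is a homomorphism extending evaluation at $b$ on $\UU_b$. As $U(1)$ is divisible, such $\phi$ exist. They form a torsor for $\Hom(\LL_b,U(1))=T/T_b$, where $T_b$ is the annihilator of $\LL_b$. So $T$ acts on $X(\WW)$ with the required orbits.

Give $X(\WW)$ the topology generated by the functions
\[
(b,\phi)\longmapsto f(b)\phi(w),
\]
extended by zero, where $f\in C_c(U)$ and $w\in\WW(U)$ has constant weight. These are eigenfunctions of $T$, so the action is continuous. Countably many of them separate points.

To prove compactness, take an ultrafilter on $X(\WW)$ and let $b$ be the limit of its image in $B$. For a germ $w\in\WW_b$, let $\phi(w)$ be the limit of $\phi'(w)$ along the ultrafilter. Then $(b,\phi)\in X(\WW)$. Each generating function converges to its value at $(b,\phi)$: this is clear if $b\in U$, and otherwise $f$ vanishes near $b$. Thus $X(\WW)$ is compact and metrizable, and its orbit space is $B$.

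Sections of $\WW$ define weight functions on $X(\WW)$. This gives a morphism from $\WW$ to the extension \eqref{eq:ext} of $X(\WW)$, and a morphism of extensions is an isomorphism. Conversely, if $\WW$ comes from a $T$-space $M$, then evaluation $M\to X(\WW)$ is a continuous equivariant bijection, hence a homeomorphism.
\end{proof}

For free actions $\LL=\Lambda^*$, and the class lies in $\Ext^1_B(\Lambda^*,\UU)=H^2(B;\Lambda)$. It is the usual Chern class.

\subsection{Dualizable fluxes}
\begin{definition}
A class $H\in H^3(M;\zz)$ is \textbf{dualizable} if it restricts to zero on every orbit and the class that it then defines in $H^1(B;R^2\pi_*\zz)$ vanishes.
\end{definition}

Both conditions are empty when $k=1$. Write $\UU_M$ and $\CC_M$ for the sheaves of continuous circle-valued and real-valued functions on $M$. Recall that $H^2(M;\UU_M)=H^3(M;\zz)$.

\begin{lemma}\label{lem:flux}
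A class is dualizable if and only if it lies in the image of the map $H^2(B;\WW)\to H^2(M;\UU_M)$.
\end{lemma}
\begin{proof}
Since $\CC_M$ is fine, the exponential sequence gives $R^q\pi_*\UU_M=R^{q+1}\pi_*\zz$ for $q\geq1$. By the Leray spectral sequence of $\UU_M$, the dualizable classes are those that come from $H^2(B;\pi_*\UU_M)$.

We have $H^1(O_b;\zz)=\LL_b$. So by Lemma \ref{lem:weights} every germ of $\pi_*\UU_M$ is of the form $we^{2\pi if}$, with $w$ a weight function and $f$ real. The function $e^{2\pi if}$ is itself a weight function only when its weight is zero, that is, when $f$ is invariant. Therefore $\pi_*\UU_M/\WW\cong\pi_*\CC_M/\CC_B$. This sheaf is fine, so $H^2(B;\WW)=H^2(B;\pi_*\UU_M)$.
\end{proof}

From now on we represent $H$ by an alternating \v Cech cocycle $g_{ijl}\in\WW(U_{ijl})$ on a finite open cover $\{U_i\}$ of $B$. Its weights form a cocycle $m_{ijl}\in\LL(U_{ijl})$. Choose a subordinate partition of unity $\rho_l$ and put $\xi_{ij}=\sum_l\rho_lm_{ijl}$. These are continuous maps $U_{ij}\to\ft^*$ with
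\begin{equation}\label{eq:xi}
\xi_{ij}=-\xi_{ji},\qquad\xi_{ij}+\xi_{jl}-\xi_{il}=m_{ijl},\qquad\xi_{ij}(b)\in\rr\LL_b,
\end{equation}
where $\rr\LL_b$ is the real span of $\LL_b$.

\section{The dual space and the correspondence space}\label{sec:dual}
We now build the dual from the data \eqref{eq:xi}, and its flux from the extension \eqref{eq:ext}.

\subsection{Gerbes}
A \textbf{gerbe} on a space $Y$ consists of a surjective local homeomorphism $\tilde Y\to Y$, a principal $U(1)$-bundle $L$ on $\tilde Y\times_Y\tilde Y$, and an associative product
\[
L_{y,y'}\otimes L_{y',y''}\longrightarrow L_{y,y''}.
\]
We identify a gerbe with its refinements. A \textbf{trivialization} is a principal $U(1)$-bundle $E$ on $\tilde Y$ with an action $L_{y,y'}\otimes E_{y'}\to E_y$. We regard $H$ as the gerbe on $M$ with cover $\bigsqcup_i\pi^{-1}(U_i)$, trivial bundle and product $z\otimes z'\mapsto zz'g_{ijl}(x)$.

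Suppose that $Y$ is a space over $Z$. A principal bundle on $Y$ is \textbf{flat over $Z$} if it is equipped with an atlas whose transition functions are locally pulled back from $Z$. A gerbe or a trivialization is flat if its bundles are flat and its products respect the atlases.

If $Y$ is locally compact, Hausdorff and second countable, a gerbe $G$ on $Y$ defines a separable continuous-trace algebra $C_0(Y,G)$. Its $K$-groups are the twisted $K$-groups with compact supports, $K^\bullet_c(Y,G)$ \cite{Ro}.

\subsection{The dual space}
By \eqref{eq:xi}, the maps $\xi_{ij}$ are, modulo $\Lambda^*$, the transition functions of a principal $\hat T$-bundle $\hat P\to B$. Fix an inner product on $\ft^*$ and a number $r>0$, and set
\[
D_b=\{\xi\in\ft^*:\dist(\xi,\rr\LL_b)<r\},\qquad
\tilde S=\{(i,b,\xi):b\in U_i,\ \xi\in D_b\}.
\]
By \eqref{eq:semi}, $\tilde S$ is open in $\bigsqcup_iU_i\times\ft^*$. Declare
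\begin{equation}\label{eq:rel}
(i,b,\xi)\sim(j,b,\eta)\quad\Longleftrightarrow\quad m:=\xi-\eta-\xi_{ij}(b)\in\LL_b .
\end{equation}
We call $m$ the \textbf{weight} of the pair. This is an equivalence relation: if two consecutive pairs have weights $m$ and $m'$, then their composite has weight $m+m'+m_{ijl}(b)$. Let $S=\tilde S/\!\sim$.

\begin{lemma}\label{lem:S}
The natural maps $\tilde S\to S\to\hat P$ are local homeomorphisms. For each $i$ with $b\in U_i$, the fibre of $S$ over $b$ is $S_b=D_b/\LL_b$. If all isotropy groups are connected and $r$ is small, then $S\to\hat P$ is an open embedding.
\end{lemma}
\begin{proof}
The map $\tilde S\to\hat P$ is a local homeomorphism. On $\tilde S\times_{\hat P}\tilde S$ the function $m$ of \eqref{eq:rel} is continuous with values in $\Lambda^*$, hence locally constant. As the sets $B_m$ are open, the relation is an open subset of $\tilde S\times_{\hat P}\tilde S$. This gives the first claim. The second holds because translation by $\xi_{ij}(b)\in\rr\LL_b$ preserves $D_b$.

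If $\LL_b$ is primitive, then $\Lambda^*\setminus\LL_b$ is at a positive distance from $\rr\LL_b$. Take $2r$ smaller than each of these finitely many distances. Two points of $D_b$ that differ by an element of $\Lambda^*$ then differ by an element of $\LL_b$, so $S\to\hat P$ is injective.
\end{proof}

In particular, $S_b$ deformation retracts onto $\rr\LL_b/\LL_b$, which is the torus dual to $O_b$. If some isotropy group is disconnected, $S$ need not be Hausdorff. We repair this by separating its sheets in a Euclidean factor.

There are finitely many lattices $\LL_b$, so there is a bounded subset of $\ft^*$ that surjects onto every $D_b/\LL_b$. Cover it by finitely many balls that embed in $\hat T$. Taking products with the $U_i$, we obtain open sets $W_1,\dots,W_N$ that cover $S$ and that each embed in $\hat P$. Repeating one of them if necessary, we may assume that $N$ is even. Define
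\[
S^+=\{(s,y)\in S\times\rr^N: s\in W_\alpha\text{ for every $\alpha$ with }y_\alpha=\textstyle\max_\beta y_\beta\}.
\]

\begin{lemma}\label{lem:thick}
The map $S^+\to\hat P\times\rr^N$ is an open embedding, and $S^+_b\to S_b$ is a homotopy equivalence for every $b$.
\end{lemma}
\begin{proof}
The set of indices at which $y$ is maximal cannot grow under a small perturbation of $y$. Hence $S^+$ is open in $S\times\rr^N$, and the map is a local homeomorphism. If $(s,y)$ and $(s',y)$ have the same image, then $s$ and $s'$ lie in a common $W_\alpha$ and so coincide.

Let $\chi=(\chi_\alpha)$ be a partition of unity on the manifold $S_b$, subordinate to the $W_\alpha$. Then $s\mapsto(s,\chi(s))$ is a section of $S_b^+\to S_b$. We claim that the homotopy $(s,(1-\tau)y+\tau\chi(s))$ stays in $S^+_b$. Let $y_\alpha$ be maximal and let $s\notin W_\beta$. Then $y_\beta<y_\alpha$ and $\chi_\beta(s)=0$, so for $\tau<1$ the coordinate $\beta$ stays below the coordinate $\alpha$. For $\tau=1$ it is zero, while some coordinate is positive.
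\end{proof}

\subsection{The dual flux}
For a pair $(s,s')$ in $\tilde S\times_S\tilde S$ of weight $m$, lying over $b$, set
\[
\hat L_{s,s'}=\{\text{weight functions of weight $m$ on }O_b\}.
\]
This is a $U(1)$-torsor. Weight functions defined near $b$ give local sections, and two such sections differ by a function on $B$. So $\hat L$ is a principal bundle that is flat over $B$. For three equivalent points with indices $i,j,l$, define the product by
\begin{equation}\label{eq:product}
w\otimes w'\longmapsto w\,w'\,g_{ijl}|_{O_b}.
\end{equation}
It has the correct weight $m+m'+m_{ijl}(b)$, and it is associative because $g$ is a cocycle. We obtain a gerbe on $S$ that is flat over $B$.

\begin{definition}\label{def:dual}
If all isotropy groups are connected, let $\hat M=S$, with $r$ as in Lemma \ref{lem:S}, and put $N=0$. Otherwise let $\hat M=S^+$. Let $\hat H$ be the pull-back to $\hat M$ of the gerbe just constructed. We call $(\hat M,\hat H)$ the \textbf{$T$-dual} of $(M,H)$.
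\end{definition}

In both cases $\hat M$ is open in $\hat P\times\rr^N$. It is therefore locally compact and Hausdorff, and $\hat M\to B$ is an open map.

\begin{remark}[Dependence on choices]
For fixed $r$, the space $S$ and its gerbe depend only on the class of $g$ in $H^2(B;\WW)$. Refining the cover changes nothing. Suppose that $g'=g\cdot\delta v$, where $v_{ij}$ has weight $n_{ij}$, and that $\xi'$ satisfies \eqref{eq:xi} for $g'$. A partition of unity gives $\xi'_{ij}-\xi_{ij}-n_{ij}=\nu_i-\nu_j$ with $\nu_i(b)\in\rr\LL_b$. The maps $\xi\mapsto\xi+\nu_i$ and $w\mapsto wv_{ij}^{-1}$ then define an isomorphism. As for free actions \cite{BRS}, different lifts of $H$ to $H^2(B;\WW)$ may give different duals.
\end{remark}

\subsection{The correspondence space}
Consider the diagram
\begin{center}
\begin{tikzcd}
& M\times_B\hat M\arrow[ld,"p"']\arrow[rd,"\hat p"] & \\
(M,H)\arrow[rd] & & (\hat M,\hat H)\arrow[ld]\\
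& B &
\end{tikzcd}
\end{center}
The map $\hat p$ is proper. The map $p$ is the projection of an open subset of the fibre bundle $\pi^*\hat P\times\rr^N\to M$.

Over a point $x\in O_b$, the evaluation $w\mapsto w(x)$ trivializes $\hat L$. It takes the product \eqref{eq:product} to the product of $H$, and so it defines an isomorphism of gerbes
\[
u\colon\hat p^*\hat H\overset{\simeq}{\longrightarrow}p^*H ,
\]
which is flat over $M$.

\begin{lemma}\label{lem:poincare}
The gerbes $H|_{O_b}$ and $\hat H|_{\hat M_b}$ have trivializations in which $u$ is the pull-back of the Poincar\'e line bundle $\PP$ of the dual tori $O_b$ and $\rr\LL_b/\LL_b$.
\end{lemma}
\begin{proof}
Fix $i$ with $b\in U_i$. This trivializes $H$ on $O_b$, and we can compute on $S_b$ with the covering $D_b\to D_b/\LL_b$ of index $i$. Since $g_{iii}=1$, the gerbe on $S_b$ is then given by the group $G_b$ of all weight functions on $O_b$, an extension of $\LL_b$ by $U(1)$. Evaluation at a point $x_0\in O_b$ splits the extension and so trivializes the gerbe.

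At $x=tx_0$, the isomorphism $u$ differs from this trivialization by $w(x)/w(x_0)=t^m$. It is therefore the line bundle on $O_b\times S_b$ obtained from $O_b\times D_b\times\cc$ by letting $m\in\LL_b$ act by translation on $D_b$ and by $t^{\pm m}$ on $\cc$. This is the Poincar\'e bundle, with the sign fixed by convention.
\end{proof}

\section{$T$-duality for arbitrary actions}\label{sec:duality}
We first compare the $K$-theories of the two sides. We then show how to go back from the dual to the original space.

\subsection{The isomorphism in $K$-theory}
The vertical tangent bundle of $\pi^*\hat P\times\rr^N\to M$ is trivialized by a basis of $\ft^*\oplus\rr^N$. Extension by zero followed by integration over the fibres therefore defines a push-forward $p_!$, of degree $k$ modulo $2$. We define the \textbf{Fourier--Mukai transform} as
\[
\Phi=p_!\circ u\circ\hat p^*\colon K_c^{\bullet+k}(\hat M,\hat H)\longrightarrow K^\bullet(M,H).
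\]
Although the fibres over $B$ change their topology, we can test $\Phi$ one fibre at a time, by the following result.

\begin{theorem}[Dadarlat \cite{Da}]\label{th:dadarlat}
Let $A$ and $A'$ be separable nuclear continuous $C(B)$-algebras over a finite-dimensional compact metrizable space $B$. An element of $KK_B(A,A')$ is invertible if and only if its fibre in $KK(A(b),A'(b))$ is invertible for every $b\in B$.
\end{theorem}

\begin{theorem}\label{th:main}
Let $M$ be a $T$-space, for instance a compact manifold with a smooth action of $T$, and let $H$ be a dualizable flux. Then
\[
\Phi\colon K_c^{\bullet+k}(\hat M,\hat H)\longrightarrow K^\bullet(M,H)
\]
is an isomorphism. It is induced by a $KK$-equivalence over $B$.
\end{theorem}
\begin{proof}
The algebras $C_0(\hat M,\hat H)$ and $C_0(M,H)$ are separable and nuclear. They are continuous $C(B)$-algebras because $\hat M\to B$ and $M\to B$ are open.

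Each factor of $\Phi$ is $C(B)$-linear. The pull-back $\hat p^*$ and the extension by zero are homomorphisms, $u$ is a Morita equivalence, and integration over the fibres is given by the family of Dirac operators on the fibres of $\pi^*\hat P\times\rr^N$. Thus $\Phi$ comes from an element of $KK_B$ of degree $k$. Its fibre at $b$ is the same construction for $O_b\times\hat M_b$. By Lemma \ref{lem:poincare}, this fibre induces the map
\[
\Phi_b\colon K_c^{\bullet+k}(\hat M_b)\longrightarrow K^\bullet(O_b),\qquad a\longmapsto\int_{\hat M_b}[\PP]\cdot a .
\]

The space $\hat M_b$ is a parallelized manifold of dimension $k+N$. Poincar\'e duality identifies its compactly supported $K$-theory with its $K$-homology, and turns $\Phi_b$ into the slant product with $[\PP]\in K^0(O_b\times\hat M_b)$. The slant product is homotopy invariant. By Lemmas \ref{lem:S} and \ref{lem:thick} we may therefore replace $\hat M_b$ by the torus $\rr\LL_b/\LL_b$.

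A basis of $\LL_b$ writes the two tori as products of circles. Let $\theta_a$ and $\hat\theta_a$ be the corresponding generators of $K^1$. Then
\[
[\PP]=\prod_a(1\pm\theta_a\hat\theta_a)=\sum_I\pm\,\theta_I\hat\theta_I ,
\]
where $I$ runs over the subsets of the basis. The monomials $\theta_I$ and $\hat\theta_I$ are integral bases of the $K$-groups of the two tori. The slant product takes the basis dual to the $\hat\theta_I$ to the basis $\pm\theta_I$, so $\Phi_b$ is an isomorphism.

The fibre algebras are Morita equivalent to commutative ones, and hence satisfy the universal coefficient theorem \cite{RS}. An isomorphism on their $K$-groups is therefore a $KK$-equivalence. Theorem \ref{th:dadarlat}, applied after a suspension if $k$ is odd, completes the proof.
\end{proof}

Over the open set of free orbits we have $S=\hat P$. By Lemma \ref{lem:poincare}, the data there form a $T$-duality triple in the sense of \cite{BRS}, and $\Phi$ is the classical transform.

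\begin{remark}[No closed dual]\label{rem:nocompact}
For a closed manifold, the Atiyah--Hirzebruch spectral sequence gives $\operatorname{rk}K^0-\operatorname{rk}K^1=\chi$ for every twist. For an action with finitely many fixed points, $\chi$ is their number. Suppose that $k$ is odd and that the fixed set of a closed manifold $M$ is finite and nonempty. A closed dual with the shifted $K$-groups would have negative Euler characteristic, so it could not be another action with finitely many fixed points. In particular, the closed duals of \cite{CW} cannot satisfy Theorem \ref{th:main} in general.
\end{remark}

\subsection{Double duality}
Let $q\colon Z\to B$ be a continuous map. The pull-back of $\hat H$ to $Z\times_B\hat M$ is flat over $Z$. We think of a flat trivialization of this pull-back as a family of flat trivializations of $\hat H$ along the fibres, parametrized by $Z$. A lift $h\colon Z\to M$ of $q$, together with a trivialization of $h^*H$, gives such a family by means of $u$.

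\begin{theorem}\label{th:double}
For every $q\colon Z\to B$, this construction is an equivalence from the groupoid of pairs $(h,\text{trivialization of }h^*H)$ to the groupoid of flat trivializations of $\hat H$ on $Z\times_B\hat M$. Consequently, the map $\hat M\to\hat P$ over $B$ and the flat gerbe $\hat H$ determine the space $M$, the action of $T$ and the flux $H$.
\end{theorem}
\begin{proof}
First let $Z$ be a point $b$. By Lemma \ref{lem:thick} we may work on $S_b$, with the covering $D_b\to S_b$ and the group $G_b$ from the proof of Lemma \ref{lem:poincare}. Since $D_b$ is convex, a flat bundle on it is trivial. So isomorphism classes of flat trivializations correspond to homomorphisms $G_b\to U(1)$ that are the identity on $U(1)$. These are exactly the evaluations at the points of $O_b$.

Now let $E$ be a flat trivialization on $Z\times_B\hat M$. The first step defines a lift $h\colon Z\to M$, and we claim that it is continuous. Let $z_0\in Z$, and let $w$ be a weight function of weight $m$ near $b_0=q(z_0)\in U_i$. Choose a loop in $\hat M_{b_0}$ in the class $m\in\LL_{b_0}=\pi_1(\hat M_{b_0})$. In the chart $i$ it lifts to a path $(\xi(\tau),y(\tau))$ with $\xi(1)=\xi(0)+m$. The path is compact, $\hat M$ is open and $B_m$ is open. So the same formula defines a loop in $\hat M_b$ for every $b$ near $b_0$.

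The function $w$ gives a continuous section of $\hat L$ over the pairs of endpoints of these paths. Parallel transport in $E$ along the path, followed by the action of this section, is multiplication by $w(h(z))$. Parallel transport along a compact path involves finitely many flat charts, whose transition functions are continuous functions of $z$. Hence $w\circ h$ is continuous near $z_0$, and $h$ is continuous by Lemma \ref{lem:weights}.

Through $u$, we can now regard $E$ as a flat trivialization of the pull-back of $h^*H$ to $Z\times_B\hat M$. Locally on $Z$ the gerbe $h^*H$ is trivial, and $E$ becomes a flat bundle. By the definition of $h$, this bundle has trivial holonomy on each fibre. The map $Z\times_B\hat M\to Z$ has local sections and connected fibres. So the parallel sections along the fibres form a principal bundle on the relevant open subset of $Z$, whose pull-back is $E$. These bundles define a trivialization of $h^*H$. Isomorphisms of flat trivializations are constant along the fibres and descend in the same way. This is the inverse functor.

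By the Yoneda lemma, the dual therefore determines $M$ and its gerbe. An element $t\in T$ defines a character of $\pi_1(\hat P_b)=\Lambda^*$, and hence a flat line bundle on $\hat M_b$. By the first step, the action of $t$ on $O_b$ corresponds to tensoring with this line bundle, or with its inverse according to the convention.
\end{proof}

\subsection{The duals that occur}
Let $B$ and $\LL$ be as in Theorem \ref{th:class}, and assume that the stalks of $\LL$ are primitive. The construction of $\hat M=S$ uses only a cocycle $m_{ijl}$ with values in $\LL$. It does not use $M$.

\begin{theorem}\label{th:converse}
Let $\hat M$ be constructed from any such cocycle. Let $G$ be a gerbe on $\hat M$ that is flat over $B$ and has a flat trivialization on each fibre. Then $(\hat M,G)$ is the $T$-dual of a $T$-space with a dualizable flux, and this pair is unique up to isomorphism.
\end{theorem}
\begin{proof}
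Uniqueness follows from Theorem \ref{th:double}. For existence, note that flat bundles and flat gerbes are classified by $H^1$ and $H^2$ of the inverse image of the sheaf $\UU$. Over an open set $U\subset U_i$, the space $\{(b,\xi):b\in U,\ \xi\in D_b\}$ contracts fibrewise to its zero section. Flat bundles and gerbes on it are therefore pulled back from $U$.

After refining the cover, $G$ is thus trivial on $\tilde S$ and is given by a flat bundle on $\tilde S\times_S\tilde S$. The part of this space with indices $i,j$ and weight $m$ is of the form just considered, with $U=U_{ij}\cap B_m$. So $G$ is given by principal bundles $L^m_{ij}$ on $U_{ij}\cap B_m$, with associative products
\[
L^m_{ij}\otimes L^{m'}_{jl}\longrightarrow L^{m+m'+m_{ijl}}_{il}.
\]
After a further refinement we can choose sections $e_{ij}$ of $L^0_{ij}$ with $e_{ii}=1$ and $e_{ji}=e_{ij}^{-1}$.

The local sections of the bundles $L^m_{ii}$ form a central extension $\WW_i$ of $\LL|_{U_i}$ by $\UU$. Its commutator at $b$ is the class of $G|_{S_b}$ in
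\[
H^2(S_b;U(1))=\Hom(\wedge^2\LL_b,U(1)),
\]
which vanishes by hypothesis. Hence $\WW_i$ is abelian.

Conjugation by $e_{ij}$ identifies $\WW_j$ with $\WW_i$ over $U_{ij}$. Define sections $g_{ijl}$ of $\WW_i$, of weight $m_{ijl}$, by $e_{ij}e_{jl}=g_{ijl}e_{il}$. Conjugation by $g_{ijl}$ is trivial, so the $\WW_i$ glue to an extension $\WW$ of $\LL$ by $\UU$. Associativity says that $g$ is a cocycle with values in $\WW$.

Theorem \ref{th:class} gives a $T$-space $M$ with weight sheaf $\WW$, and $g$ is a dualizable flux on it. Finally, $(we_{ij})(w'e_{jl})=ww'g_{ijl}e_{il}$. Comparing with \eqref{eq:product}, we see that $w\mapsto we_{ij}$ is an isomorphism from the dual flux to $G$.
\end{proof}

This is the exchange of Chern class and flux for actions that are not free. The weights of $H$ build the dual space, and the extension class of $M$ builds the dual flux.

\section{Blow-ups}\label{sec:blow}
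In this section all isotropy groups are connected. Let $f\colon M'\to M$ be an equivariant map of $T$-spaces, covering $\bar f\colon B'\to B$. We give $M'$ the flux $H'=f^*H$. To construct its dual we pull back the cover, the cocycle $g$ and the maps $\xi_{ij}$, and we use a radius $r$ that is small enough for both spaces. Then $\hat P'=\bar f^*\hat P$.

If $b=\bar f(b')$, then $T_{b'}\subset T_b$, so $\LL_b\subset\LL_{b'}$ and $D_b\subset D_{b'}$. We obtain maps
\[
\hat M\overset{\mathrm{pr}}{\longleftarrow}B'\times_B\hat M\overset{j}{\longrightarrow}\hat M',
\]
where $\mathrm{pr}$ is proper and $j$ is an open embedding.

\begin{theorem}\label{th:natural}
There is a canonical isomorphism $\mathrm{pr}^*\hat H\cong j^*\hat H'$, and the following diagram commutes:
\begin{center}
\begin{tikzcd}
K_c^{\bullet+k}(\hat M',\hat H')\arrow[r,"\Phi'"] & K^\bullet(M',H')\\
K_c^{\bullet+k}(\hat M,\hat H)\arrow[r,"\Phi"]\arrow[u,"j_!\,\mathrm{pr}^*"] & K^\bullet(M,H)\arrow[u,"f^*"']
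\end{tikzcd}
\end{center}
\end{theorem}
\begin{proof}
For $m\in\LL_b$, composition with $f$ identifies the weight functions of weight $m$ on $O_b$ with those on $O_{b'}$. It respects the product \eqref{eq:product}, which gives the isomorphism of gerbes. It also respects $u$, because $(w\circ f)(x')=w(f(x'))$.

Let $a$ be a class on $\hat M$. Integration over the fibres commutes with base change, so $f^*\Phi(a)$ is obtained by pulling $a$ back to $M'\times_B\hat M$, applying $u$ and integrating over the fibres of the projection to $M'$. Now
\[
M'\times_B\hat M=M'\times_{B'}(B'\times_B\hat M)
\]
is an open subset of $M'\times_{B'}\hat M'$. Integration over it is extension by zero followed by integration over the larger space. The result is $\Phi'(j_!\,\mathrm{pr}^*a)$.
\end{proof}

\begin{corollary}
Let $M'\to M$ be the blow-up of an invariant closed submanifold whose normal bundle has an invariant complex structure. If both actions have connected isotropy groups, then $\hat M'$ contains the pull-back of $\hat M$ as an open subset. The complement lies over the exceptional divisor, and pull-back along the blow-down map is $T$-dual to $j_!\,\mathrm{pr}^*$.
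\end{corollary}
\begin{proof}
The blow-down map is equivariant, and it preserves isotropy groups away from the exceptional divisor.
\end{proof}

\section{Examples}\label{sec:examples}
We end by describing the dual in some familiar cases. When no flux is mentioned we take $g=1$, so that $\hat P=B\times\hat T$.

\subsection{Basic examples}
\begin{example}[$S^2$]
For the rotation of $S^2$, the base is an interval and $\LL_b=0$ at its ends. The dual is a closed annulus from which a closed arc has been removed in each boundary circle. Collapsing each of these arcs to a common point gives a wedge of two circles up to homotopy. So $K^1_c(\hat M)=\zz^2$ and $K_c^0(\hat M)=0$, as required. The two arcs play the role of the two regions of $\cc^*$ where the Landau--Ginzburg potential $z+z^{-1}$ has large real part.
\end{example}

\begin{example}[$S^3$ with flux]
Let the circle rotate the first coordinate of $S^3\subset\cc^2$. The base is a disc, whose boundary is the fixed set, and
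\[
H^3(S^3;\zz)=H^2(B;\LL)=H^2(B,\partial B;\zz).
\]
Let $H$ be $\ell\neq0$ times a generator. Then $\hat P$ is a solid torus, with a section over $\partial B$ that winds $\pm\ell$ times around $\hat T$. The dual is the interior of $\hat P$ together with an open annulus around this section. Its flux is trivial, because $\hat M$ is homotopy equivalent to a circle.

The complement of $\hat M$ is a closed annulus, whose core has degree $\pm\ell$ in the solid torus. The exact sequence of the pair gives $K_c^0(\hat M)=\zz/\ell$ and $K^1_c(\hat M)=0$. We recover $K^1(S^3,H)=\zz/\ell$ and $K^0(S^3,H)=0$. Here the flux has turned into the winding of the place where the dual circle is cut.
\end{example}

\begin{example}[Standard actions]
For a standard action in the sense of \cite{CW}, the base is a manifold with corners, and $\hat M$ is an open subset of the manifold with corners $\hat P$. Suppose that $B$ is a simple polytope and that $M$ is obtained from $B\times T$ by collapsing the circle generated by $v_F\in\Lambda$ over each facet $F$. The functions $(b,t)\mapsto t^m$ split \eqref{eq:ext}, so $\hat H$ is trivial. Over a point $b$, the dual is a tube around the subtorus
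\[
\{\xi\in\hat T:\langle v_F,\xi\rangle\in\zz\text{ for every facet }F\ni b\}.
\]
For a toric variety these are the subtori that make up the skeleton of \cite{FLTZ}. The description needs no complex structure, and so it also applies to the connected sums of $\cc P^2$, $\overline{\cc P}{}^2$ and $S^2\times S^2$ studied in \cite{CW}. By Theorem \ref{th:double}, inequivalent actions over the same polygon now have different duals. Blowing up a fixed point of a toric manifold cuts off a corner of $B$, and adds a facet labelled by the sum of the adjacent vectors.
\end{example}

\subsection{Actions that are not standard}
\begin{example}[Isolated fixed points]
Let the circle act on $S^{2n}\subset\cc^n\times\rr$ by scalars, with $n\geq2$. The base is the suspension of $\cc P^{n-1}$. The dual is $B\times\hat T$ with a closed arc removed over each of the two vertices. On $\cc P^{n-1}\times\hat T$, the class of $\hat H$ is the product of the generators of $H^2(\cc P^{n-1})$ and $H^1(\hat T)$. Theorem \ref{th:main} gives $K^1_c(\hat M,\hat H)=\zz^2$ and $K_c^0(\hat M,\hat H)=0$.

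For $n=2$ the dual is homeomorphic to $S^3\times S^1$ minus two points, with one unit of flux through a small sphere around each of them. The two Kaluza--Klein monopoles have become two five-branes, each located at a point of the dual circle, as in \cite{GHM,To}. For $n\geq3$ the base is not a manifold, and the theorem applies all the same.
\end{example}

\begin{example}[Exceptional orbits]
Consider an orbit of a circle action with isotropy group $\zz/d$, where $d\geq2$, surrounded by free orbits. Then $\LL_b=d\zz$, so $S_b$ is the $d$-fold cover of $\hat T$, while the nearby fibres of $S$ are copies of $\hat T$. The $d$ points over each point of $\hat T$ cannot be separated in $S$. In $\hat M=S^+$ they lie in disjoint regions of $\rr^N$, and these regions merge over the free orbits. This is the only purpose of the factor $\rr^N$ in Theorem \ref{th:main}.
\end{example}

\begin{thebibliography}{99}
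\bibitem{AH} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic torus actions}, Math. Ann. \textbf{334} (2006).
\bibitem{BEM} P.~Bouwknegt, J.~Evslin and V.~Mathai, \emph{T-duality: topology change from H-flux}, Comm. Math. Phys. \textbf{249} (2004).
\bibitem{BHM} P.~Bouwknegt, K.~Hannabuss and V.~Mathai, \emph{T-duality for principal torus bundles}, J. High Energy Phys. (2004), no.~3, 018.
\bibitem{BRS} U.~Bunke, P.~Rumpf and T.~Schick, \emph{The topology of T-duality for $T^n$-bundles}, Rev. Math. Phys. \textbf{18} (2006).
\bibitem{BS} U.~Bunke and T.~Schick, \emph{T-duality for non-free circle actions}, in: Analysis, geometry and topology of elliptic operators, World Scientific, 2006.
\bibitem{CG} G.~R.~Cavalcanti and M.~Gualtieri, \emph{Generalized complex geometry and T-duality}, in: A celebration of the mathematical legacy of Raoul Bott, CRM Proc. Lecture Notes \textbf{50}, 2010.
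\bibitem{CW} G.~R.~Cavalcanti and A.~Witte, \emph{Non-principal T-duality, generalized complex geometry and blow-ups}, arXiv:2211.17173.
\bibitem{Co} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\rr$}, Adv. Math. \textbf{39} (1981).
\bibitem{Da} M.~Dadarlat, \emph{Fiberwise KK-equivalence of continuous fields of $C^*$-algebras}, J. K-Theory \textbf{3} (2009).
\bibitem{FLTZ} B.~Fang, C.-C.~M.~Liu, D.~Treumann and E.~Zaslow, \emph{T-duality and homological mirror symmetry for toric varieties}, Adv. Math. \textbf{229} (2012).
\bibitem{GHM} R.~Gregory, J.~A.~Harvey and G.~Moore, \emph{Unwinding strings and T-duality of Kaluza--Klein and H-monopoles}, Adv. Theor. Math. Phys. \textbf{1} (1997).
\bibitem{HS} A.~Haefliger and \'E.~Salem, \emph{Actions of tori on orbifolds}, Ann. Global Anal. Geom. \textbf{9} (1991).
\bibitem{HV} K.~Hori and C.~Vafa, \emph{Mirror symmetry}, arXiv:hep-th/0002222.
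\bibitem{LM} A.~Linshaw and V.~Mathai, \emph{T-duality of singular spacetime compactifications in an H-flux}, arXiv:1710.09927.
\bibitem{MR} V.~Mathai and J.~Rosenberg, \emph{T-duality for torus bundles with H-fluxes via noncommutative topology}, Comm. Math. Phys. \textbf{253} (2005).
\bibitem{MW} V.~Mathai and S.~Wu, \emph{Topology and flux of T-dual manifolds with circle actions}, arXiv:1108.5045.
\bibitem{Pa} A.~S.~Pande, \emph{Topological T-duality and Kaluza--Klein monopoles}, Adv. Theor. Math. Phys. \textbf{12} (2008).
\bibitem{Ro} J.~Rosenberg, \emph{Continuous-trace algebras from the bundle theoretic point of view}, J. Austral. Math. Soc. Ser. A \textbf{47} (1989).
\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987).
\bibitem{SYZ} A.~Strominger, S.-T.~Yau and E.~Zaslow, \emph{Mirror symmetry is T-duality}, Nuclear Phys. B \textbf{479} (1996).
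\bibitem{To} D.~Tong, \emph{NS5-branes, T-duality and worldsheet instantons}, J. High Energy Phys. (2002), no.~7, 013.
\bibitem{Tr} D.~Treumann, \emph{Complex K-theory of mirror pairs}, arXiv:1909.03018.
\bibitem{Wi} D.~P.~Williams, \emph{The topology on the primitive ideal space of transformation group $C^*$-algebras and C.C.R. transformation group $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{266} (1981).
\end{thebibliography}
\end{document}
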